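\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\CN}{\mathsf{C}_\IN}
\newcommand{\KN}{\mathsf{K}_\IN}
\newcommand{\id}{\mathrm{id}}
\newcommand{\EX}{\mathsf{EX}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\TXT}{\mathsf{TxtEX}}
\newcommand{\REC}{\mathsf{REC}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\TOT}{\mathsf{TOT}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\fa}{\trianglelefteq}
\newcommand{\In}{\subseteq}
\newcommand{\prefix}{\sqsubseteq}
\newtheorem{fact}[theorem]{Fact}

\title{On the Power of Oracles\\ for Learning G\"odel Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
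\institute{}

\begin{document}
\maketitle

\begin{abstract}
An oracle can help to learn a program for a computable sequence from its values.
We determine, for arbitrary oracles $A$ and $B$, when every class that is learnable in the limit with $A$ is also learnable with $B$.
This happens if and only if $B$ is high or $B$ computes a sequence of finite strings whose jumps converge to the jump of $A$.
Hence we obtain a complete description of the order of the degrees of inferability.
The theorems of Adleman and Blum on the greatest degree, of Slaman and Solovay on the least degree, and of Kummer and Stephan on computably enumerable oracles are special cases.
For language learning from text we prove the same characterization, without the exception for high oracles.
We also determine, for every level of the Kirby-Paris hierarchy in the Weihrauch lattice, when one oracle can replace another in reductions of the G\"odel problem and its restrictions.
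\end{abstract}

\section{Introduction}

Somebody reads out the numbers
\[1,2,4,8,16,\dots\]
and asks for the rule behind them. We suggest doubling, but the next number is $31$, and so we try again with the numbers of regions into which chords cut a disc.
We have {\em learned} the sequence if we settle on a correct program after finitely many such corrections.
Gold~\cite{Gol67} proved that no algorithm learns the class $\REC$ of all computable sequences in this sense.

Brattka~\cite{Bra23} measured the difficulty of this task by the Weihrauch degree of the {\em G\"odel problem}
\[\G:\REC\rightrightarrows\IN,\quad p\mapsto\{i\in\IN:\varphi_i=p\}.\]
His scale consists of compact and closed choice on $\IN$ and their jumps,
\[\KN<_{\mathrm W}\CN<_{\mathrm W}\KN'<_{\mathrm W}\CN'<_{\mathrm W}\dots,\]
which form the Weihrauch version of the Kirby-Paris hierarchy.
He proved that $\CN'$ is the first level above $\G$, whereas $\G$ becomes equivalent to $\CN$ once the halting problem is available as an oracle.
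(His question whether $\G$ is closed under composition has since been answered negatively by Uftring~\cite{Uft26}.)

So the complexity of finding programs depends on the oracle, and one would like to know what it is in an oracle that helps.
Let $\EX[A]$ be the collection of classes $S\In\REC$ that can be learned with oracle $A$.
Equivalently, these are the classes for which $\G|_S$ reduces to $\CN$ relative to $A$.
The inclusion $\EX[A]\In\EX[B]$ defines the {\em degrees of inferability}, which go back to Gasarch and Pleszkoch~\cite{GP89} and were studied in depth in~\cite{FGJ94,KS96}.
The basic problem is to say when this inclusion holds. Three cases are classical.

\begin{theorem}[Adleman and Blum~\cite{AB91}]
\label{thm:AB}
$\REC\in\EX[B]$ if and only if $B$ is high, i.e., $\emptyset''\leqT B'$.
\end{theorem}

\begin{theorem}[Slaman and Solovay~\cite{SS91}]
\label{thm:SS}
$\EX[A]=\EX[\emptyset]$ if and only if $A\leqT G$ for some $1$--generic $G\leqT\emptyset'$.
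\end{theorem}

\begin{theorem}[Kummer and Stephan~\cite{KS96}]
\label{thm:KS}
For c.e.\ $A$ we have $\EX[A]\In\EX[B]$ if and only if $A\leqT B$ or $B$ is high.
\end{theorem}

The work of Kummer and Stephan is the closest to ours.\footnote{An earlier conference paper~\cite{CDF92} announces incomparable low$_2$ c.e.\ sets of equal learning power. That announcement is incompatible with Theorem~\ref{thm:KS}, which we reprove here.}
It also contains partial results for oracles that are not c.e.\ and a simpler proof of Theorem~\ref{thm:SS}.
To our knowledge, no characterization for arbitrary pairs of oracles has been known. We give one in terms of the following notion.
A set of binary strings {\em meets} $A\in2^\IN$ if it contains a prefix of $A$, and otherwise it {\em misses}~$A$.

\begin{definition}[Faithful approximation]
A sequence $(\alpha_s)_{s\in\IN}$ of binary strings with $|\alpha_s|\to\infty$ is a {\em faithful approximation} of $A$ if every c.e.\ set that misses $A$ contains $\alpha_s$ for only finitely many $s$.
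We write $A\fa B$ if $B$ computes a faithful approximation of $A$.
\end{definition}

The c.e.\ sets in this definition are not relativized.
The approximation may be wrong infinitely often, but no algorithm can enumerate infinitely many of its errors without also enumerating a true prefix of $A$.
An equivalent condition is that the jumps of the $\alpha_s$ converge to the jump of $A$.

\begin{theorem}[Main theorem]
\label{thm:main}
For all $A,B\In\IN$:
\[\EX[A]\In\EX[B]\iff B\mbox{ is high or }A\fa B.\]
\end{theorem}

The same relation governs language learning from text, and the main theorem also lets us compare oracles on all levels of the Kirby-Paris hierarchy. Figure~\ref{fig:results} lists these results.

\begin{figure}[htb]
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
{\bf Task} & {\bf $B$ can replace $A$}\\\hline
reducing $\G|_S$ to $\id$ or $\KN$ & iff $A\leqT B$\\
reducing $\G|_S$ to $\CN$ or $\KN'$ & iff $B$ is high or $A\fa B$\\
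reducing $\G|_S$ to $\CN'$ or a higher level & always\\
learning languages from text & iff $A\fa B$\\\hline
\end{tabular}
\end{center}
\caption{Comparison of arbitrary oracles $A$ and $B$.}
\label{fig:results}
\end{figure}

Section~\ref{sec:prelim} fixes the terminology.
In Section~\ref{sec:faithful} we show that a faithful approximation can stand in for the oracle itself.
Section~\ref{sec:separation} contains the main new ingredient, a separation theorem that does not mention learning.
In Section~\ref{sec:classification} we prove the main theorem and its consequences.
Section~\ref{sec:other} treats languages and gives a partial classification for behaviourally correct learning.

\section{Weihrauch complexity and learning}
\label{sec:prelim}

We identify sets with their characteristic sequences, and a binary string $\alpha$ with the positive integer whose binary expansion is $1\alpha$.
The prefix relation is denoted by $\prefix$, and $A|_n$ is the prefix of $A$ of length $n$.
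For $p\in\IN^\IN$ we put $p[n]:=(p(0),\dots,p(n))$.
By $W_e$ we denote the $e$--th c.e.\ set, and by $W^t$ the part of a c.e.\ set $W$ that is enumerated in $t$ steps.
For a Turing functional $\Phi$, the expression $\Phi^\alpha(x){\downarrow}$ means that the computation halts, after any number of steps, with all queries below $|\alpha|$.

A {\em $\Sigma^0_2[B]$--class} is a union $\bigcup_j\CC_j$ of uniformly $\Pi^0_1[B]$--subclasses of Cantor space. The members of our classes will be sets of strings.
By compactness, emptiness of a $\Pi^0_1[B]$--class is c.e.\ in $B$, uniformly in its index.

A {\em learner} is a total function $M:\IN^*\to\IN$. It {\em learns} $p$ if $M(p[n])$ converges to a G\"odel number of $p$.
We have $S\in\EX[A]$ if some $A$--computable learner learns all $p\in S$. As usual, totality is no restriction, since a learner can postpone slow computations.

A number $i$ {\em contradicts} $p$ if $\varphi_i(y){\downarrow}\neq p(y)$ for some $y$.
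The {\em amalgam} of a finite set $I\In\IN$ is a canonical program that runs all $\varphi_i(y)$ with $i\in I$ in parallel and returns the first value found.
If $I$ contains a G\"odel number of $p$ and no number that contradicts $p$, then its amalgam computes $p$. This is Wiehagen's amalgamation technique, see~\cite{Bra23}.

For problems $f,g$ with values in $\IN$, the reduction $f\leqW^Ag$ means that there are partial $A$--computable $K,H$ such that $K(p)\in\mathrm{dom}(g)$ and $H(p,c)\in f(p)$ for all $p\in\mathrm{dom}(f)$ and $c\in g(K(p))$.
The problem $\CN$ asks for a number that is not excluded by a given enumeration, and $\KN$ asks for such a number below a given bound.
The problem $\lim_\IN$ asks for the limit of a convergent sequence of natural numbers, and $\mathsf{BWT}_\IN$ for a cluster point of a bounded one.

\begin{fact}[see~\cite{Bra23}]
\label{fact:choice}
$\lim_\IN\equivW\CN\leqW\KN'\equivW\mathsf{BWT}_\IN$ and $\G\leqW\CN'$.
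\end{fact}

A standard amalgamation argument connects the two settings.

\begin{proposition}[Learning and choice]
\label{prop:choice}
For $S\In\REC$ and every $A$:
\[S\in\EX[A]\iff\G|_S\leqW^A\CN\iff\G|_S\leqW^A\KN'.\]
\end{proposition}
\begin{proof}
The implications from left to right follow from Fact~\ref{fact:choice}.
Let $K,H$ witness $\G|_S\leqW^A\mathsf{BWT}_\IN$. Given $p\in S$, we run the machine for $H$ on $(p,c)$ for all $c$ that occur in $K(p)$.
This enumerates a finite set that contains a G\"odel number of $p$.
At each stage we output the amalgam of those enumerated numbers that have not yet been seen to contradict $p$.
The output converges to a G\"odel number of $p$.
\qed
\end{proof}

We also need Martin's characterization of highness and a familiar consequence.

\begin{fact}[Martin~\cite{Mar66}]
\label{fact:Martin}
If $B$ is not high and $g\leqT B$, then there is a nondecreasing computable $h$ with $h(n)>g(n)$ for infinitely many $n$.
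\end{fact}

\begin{lemma}[Long gaps]
\label{lem:gaps}
If $B$ is not high and $g\leqT B$, then there is a computable sequence $1=n_0<n_1<\dots$ with $g(n_k)<n_{k+1}$ for infinitely many $k$.
\end{lemma}
\begin{proof}
We may take $g$ nondecreasing. Choose a nondecreasing computable $h$ with $h(n)>n$ for all $n$ and $h(n)>g(g(n))$ for infinitely many $n$, and let $n_{k+1}:=h(n_k)$.
Suppose $h(n)>g(g(n))$ and $n_k\leq n<n_{k+1}$.
Either $g(n_k)<n_{k+1}$, or $n_{k+1}\leq g(n)$ and hence $g(n_{k+1})\leq g(g(n))<h(n)\leq n_{k+2}$.
\qed
\end{proof}

\section{Faithful approximations}
\label{sec:faithful}

Every faithful approximation of $A$ converges to $A$.
Indeed, the strings that are incomparable with $A|_n$ form a computable set that misses $A$, and so $A|_n\prefix\alpha_s$ for almost all $s$.

For a finite or infinite binary sequence $\alpha$ we define the {\em jump}
\[\J(\alpha):=\{e\in\IN:W_e\mbox{ contains a prefix of }\alpha\}.\]
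There is no time bound in this definition. For a set $A$ the set $\J(A)$ is computably isomorphic to $A'$.
A path $A$ of a tree $T$ is {\em $1$--generic on $T$} if for every c.e.\ $W$ that misses $A$, some prefix of $A$ has no extension in $T\cap W$.

\begin{proposition}[Jumps and genericity]
\label{prop:equivalents}
The following are equivalent:
\begin{enumerate}
\item $A\fa B$.
\item $B$ computes a sequence of strings $\alpha_s$ with $\lim_s\J(\alpha_s)=\J(A)$ pointwise.
\item $A\leqT B'$ and $A$ is $1$--generic on some tree that is c.e.\ in $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(\alpha_s)$ be a $B$--computable faithful approximation of $A$.
If a c.e.\ set $W$ misses $A$, then so does the set of all extensions of strings in $W$. Hence
\begin{equation}
\label{eq:prefix}
\alpha_s\mbox{ has a prefix in $W$ for only finitely many }s.
\end{equation}
Together with $\alpha_s\to A$ this gives item~2.
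The limit lemma gives $A\leqT B'$, and by \eqref{eq:prefix} the tree of all prefixes of the $\alpha_s$ has finite intersection with each such $W$. This gives item~3.

A sequence as in item~2 is faithful. Here $|\alpha_s|\to\infty$ follows by considering the c.e.\ sets $\{A|_n\}$.

Finally, let $T$ be a tree as in item~3 and let $(A_t)$ be a $B$--computable sequence with limit $A$.
Put $\alpha_s:=A_t|_s$ for the first $t\geq s$ such that this string enters $T$ within $t$ steps.
Then $\alpha_s\in T$ and $\alpha_s\to A$, so genericity on $T$ implies faithfulness.
\qed
\end{proof}

Next we record what $B$ inherits from $A$.
Recall that a function $d$ is {\em diagonally non-computable} (DNC) if $d(n)\neq\varphi_n(n)$ whenever the latter is defined. An oracle has {\em PA degree} if it computes a binary DNC function.

\begin{proposition}[Basic properties]
\label{prop:basic}
Clearly $A\leqT B$ implies $A\fa B$. If $A\fa B$, then:
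\begin{enumerate}
\item $C\fa B$ for all $C\leqT A$.
\item $A'\leqT B'$.
\item Every c.e.\ set $C\leqT A$ satisfies $C\leqT B$. If $A$ computes a DNC function or has PA degree, then the same holds for $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(\alpha_s)$ be a $B$--computable faithful approximation of $A$.

1. Let $C=\Phi^A$ and let $\gamma_s$ be the longest string of length at most $s$ whose bits $\Phi^{\alpha_s}$ computes within $s$ steps. Then $|\gamma_s|\to\infty$.
If a c.e.\ set $W$ misses $C$, then the c.e.\ set of all $\alpha$ such that $\Phi^\alpha$ has a prefix in $W$ misses $A$. So $(\gamma_s)$ is faithful for $C$.

2. The set $\J(A)$ is c.e.\ in $A\leqT B'$. Its complement is $\Sigma^0_2[B]$, since $e\notin\J(A)$ if and only if $e\notin\J(\alpha_s)$ for almost all $s$.

3. Let $E\In\IN^2$ be c.e.\ and suppose that $\Phi^A$ is a total function whose graph avoids $E$.
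The set of $\alpha$ with $(n,\Phi^\alpha(n))\in E$ for some $n$ is c.e.\ and misses $A$, so for some $s_0$ it contains no $\alpha_s$ with $s\geq s_0$.
Let $d(n)$ be the first value $\Phi^{\alpha_s}(n)$ found with $s\geq s_0$. Then $d\leqT B$ is total and its graph avoids $E$.
We apply this to $E=\{(n,t):n\in C\setminus C^t\}$, to $E=\{(n,v):\varphi_n(n)=v\}$, and to $E=\{(n,v):\varphi_n(n)=v\mbox{ or }v\geq2\}$.
\qed
\end{proof}

The following is the easier half of the main theorem.

\begin{proposition}[Simulation]
\label{prop:simulation}
$A\fa B$ implies $\EX[A]\In\EX[B]$.
\end{proposition}
\begin{proof}
Let $(\alpha_s)$ be a $B$--computable faithful approximation of $A$ and let $M=\Phi^A$ be a learner that learns $p$.
Call $n$ {\em refuted} if there are $s,m\geq n$ with
\[\Phi^{\alpha_s}(p[m]){\downarrow}\neq\Phi^{\alpha_s}(p[n]){\downarrow}.\]
Suppose $M(p[m])$ is constant for $m\geq n_0$. The set of all $\alpha$ such that $\Phi^\alpha(p[m])$ takes two different values for $m\geq n_0$ misses $A$. It is c.e., because $p$ is computable.
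By faithfulness, all sufficiently large $n$ are unrefuted.
Conversely, if $n$ is unrefuted, then $\alpha_s\to A$ yields $M(p[m])=M(p[n])$ for all $m\geq n$.

On input $p[t]$ the new learner takes the least $n\leq t$ that has no refutation with $s,m\leq t$ and computations of at most $t$ steps. (The number $t$ qualifies.)
It outputs $\Phi^{\alpha_t}(p[n])$ if this halts within $t$ steps, and $0$ otherwise.
The output converges to $M(p[n])$ for the least unrefuted $n$, which is the final hypothesis of $M$.
\qed
\end{proof}

\section{The separation theorem}
\label{sec:separation}

For the converse we have to extract a faithful approximation from a learner. We pass through the following notion.

\begin{definition}[Separator]
A class $\UU$ of sets of strings is a {\em separator} for $A$ if it contains every computable set that misses $A$, and no finite set that meets $A$.
\end{definition}

A learner is only required to behave well on computable inputs, and accordingly a separator may contain many infinite sets that meet $A$.
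These sets prevent a direct use of compactness.
The key step below removes all of them, by moving the strings to a sufficiently sparse computable set of lengths.
Such a set of lengths exists because otherwise totality would be $\Sigma^0_2[B]$.
This way of using non-highness is in the spirit of Jockusch~\cite{Joc72}.

\begin{theorem}[Separation]
\label{thm:separation}
Suppose $B$ is not high. Then $A\fa B$ if and only if $A$ has a $\Sigma^0_2[B]$--separator.
\end{theorem}
\begin{proof}
If $(\alpha_s)$ is a $B$--computable faithful approximation of $A$, then
\[\{X:\mbox{for almost all $s$, no prefix of $\alpha_s$ is in }X\}\]
is a $\Sigma^0_2[B]$--separator by \eqref{eq:prefix} and $\alpha_s\to A$.
For the converse, let $\UU=\bigcup_j\CC_j$ be a separator with uniformly $\Pi^0_1[B]$--classes $\CC_j$.

\medskip\noindent{\em Step 1: $A\leqT B'$.}
A string $\alpha$ is not a prefix of $A$ if and only if $\{\alpha\}\in\CC_j$ for some $j$. This condition is c.e.\ in $B'$.
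So $B'$ computes $A|_n$ by waiting until all but one of the strings of length $n$ have been ruled out.

\medskip\noindent{\em Step 2: There are uniformly $\Pi^0_1[B]$--classes $\DD_j$ all of whose members miss $A$, and whose union contains every computable set that misses $A$.}

Let $\TOT:=\{e:\varphi_e\mbox{ total}\}$.
Let $\ell(e,t)$ be the largest $n\leq t$ such that $\varphi_e(y)$ halts within $t$ steps for all $y<n$, and let $L_e:=\{t:\ell(e,t+1)>\ell(e,t)\}$.
The sets $L_e$ are uniformly computable, and $L_e$ is infinite if and only if $e\in\TOT$.
For a set $X$ of strings we put
\[F_e(X):=\{\tau:|\tau|\in L_e\mbox{ and some prefix of $\tau$ is in }X\}.\]
The maps $F_e$ are total and uniformly computable, and they satisfy:
\begin{enumerate}
\item[(a)] If $e\notin\TOT$, then $F_e(X)$ is finite for every $X$.
\item[(b)] If $e\in\TOT$, then $F_e(X)$ meets $A$ if and only if $X$ meets $A$.
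\end{enumerate}
We consider the set
\[I:=\{e:\mbox{there is an $X$ such that $F_e(X)\in\UU$ and $F_e(X)$ meets }A\},\]
where $X$ ranges over all sets of strings. Since $\UU$ is a separator, (a) implies $I\In\TOT$.
Moreover, $e\in I$ if and only if there are $j$ and $\tau\prefix A$ such that the $\Pi^0_1[B]$--class
\[\{X:F_e(X)\in\CC_j\mbox{ and }\tau\in F_e(X)\}\]
is nonempty. The oracle $B'$ decides nonemptiness by compactness, and it decides $\tau\prefix A$ by Step~1. So $I$ is c.e.\ in $B'$.

The set $\TOT$, however, is not c.e.\ in $B'$. Its complement is c.e.\ in $\emptyset'$, so otherwise we would have $\emptyset''\equiv_{\mathrm T}\TOT\leqT B'$.
Hence we can fix some $e\in\TOT\setminus I$. We put $\DD_j:=F_e^{-1}(\CC_j)$.
If $X\in\DD_j$, then $F_e(X)$ misses $A$ because $e\notin I$, and so $X$ misses $A$ by (b).
If $X$ is computable and misses $A$, then the same holds for $F_e(X)$, and so $X\in\DD_j$ for some $j$.

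\medskip\noindent{\em Step 3: The approximation.}
Given $s$, we search for a string $\alpha$ of length $s$ with
\[\{X\in\DD_0\cup\dots\cup\DD_s:\alpha\in X\}=\emptyset.\]
This condition is c.e.\ in $B$, and $A|_s$ satisfies it by Step~2.
Let $\alpha_s$ be the first string found. The sequence $(\alpha_s)$ is $B$--computable.
If $X$ is computable and misses $A$, then $X\in\DD_j$ for some $j$, and hence $\alpha_s\notin X$ for all $s\geq j$.

\medskip\noindent{\em Step 4: From computable sets to c.e.\ sets.}
Suppose that a c.e.\ set $W$ misses $A$ and contains $\alpha_s$ for infinitely many $s$. Then
\[g(n):=\min\{t:\alpha_s\in W^t\mbox{ for some $s$ with }n\leq s\leq t\}\]
is total and $B$--computable. Take $h$ as in Fact~\ref{fact:Martin}.
The set $X:=\{\tau:\tau\in W^{h(|\tau|)}\}$ is computable and misses $A$.
Whenever $h(n)>g(n)$, there is an $s\geq n$ with $\alpha_s\in W^{g(n)}\In W^{h(s)}$, and hence $\alpha_s\in X$.
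So $\alpha_s\in X$ for infinitely many $s$, contrary to Step~3.
\qed
\end{proof}

\begin{example}
Let $B$ be non-high and of PA degree, and let $(A\oplus B)'\leqT B'$.
Then $B$ computes a sequence $(X_j)$ that includes all computable sets~\cite{Joc72}, and $B'$ decides which $X_j$ miss $A$. These $X_j$ form a $\Sigma^0_2[B]$--separator, so $A\fa B$.
By the low basis theorem $A$ can have PA degree relative to $B$, in which case $A\not\leqT B\oplus G$ for every $G$ that is $1$--generic relative to $B$.
Hence a literal relativization of Theorem~\ref{thm:SS} would not describe the degrees of inferability.
\end{example}

\section{The classification of oracles}
\label{sec:classification}

The classes
\[\SD:=\{q\in\IN^\IN:\varphi_{q(0)}=q\}\quad\mbox{and}\quad\FS:=\{q\in\IN^\IN:q(n)=0\mbox{ for almost all }n\}\]
of self-describing and of finitely supported sequences are both learnable, but their union is not~\cite{Bar74,BB75}.
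As is common in this subject (cf.~\cite{FGJ94,KS96}), we test an oracle with a class in which $A$ tells the learner which of the two strategies applies.

For $e\in\IN$, a set $X$ of strings and $q\in\IN^\IN$, let $\langle e,X,q\rangle$ be the sequence $p$ with
\[p(0)=e\quad\mbox{and}\quad p(n)=2q(n)+X(n)\mbox{ for }n\geq1.\]
The {\em test class} $S_A$ consists of all $\langle e,X,q\rangle$ such that either
\begin{enumerate}
\item $X$ misses $A$ and $\varphi_e=\langle e,X,q\rangle$, or
\item $X$ is finite and meets $A$, and $q\in\FS$.
\end{enumerate}
We have $S_A\in\EX[A]$. The learner outputs $p(0)$ until a prefix of $A$ appears in $X$. From then on it outputs a canonical program for the data continued by zeros.
The recursion theorem yields the following.

\begin{lemma}
\label{lem:recursion}
If $X$ and $q$ are computable and $X$ misses $A$, then $\langle e,X,q\rangle\in S_A$ for some $e$.
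\end{lemma}

The next proof adapts the argument of Adleman and Blum~\cite{AB91}, who confront a learner with sequences that have no fast program.

\begin{proposition}[From learners to separators]
\label{prop:learner}
If $B$ is not high and $S_A\in\EX[B]$, then $A$ has a $\Sigma^0_2[B]$--separator.
\end{proposition}
\begin{proof}
Let $M\leqT B$ learn $S_A$. For $e\in\IN$, $n\geq1$ and $F\In\{1,\dots,n\}$, let $\CC_{e,n,F}$ be the class of all $X$ such that $p:=\langle e,X,F\rangle$ satisfies
\begin{enumerate}
\item[(a)] $M(p[m])=M(p[n])$ for all $m\geq n$, and
\item[(b)] $\varphi_{M(p[n])}(n)$ is undefined.
\end{enumerate}
These classes are uniformly $\Pi^0_1[B]$. We show that their union $\UU$ is a separator.

If $X$ is finite and meets $A$, then $\langle e,X,F\rangle\in S_A$. Thus (a) implies that $\varphi_{M(p[n])}$ is total, and (b) fails. So $X\notin\UU$.

Now let $X$ be computable and miss $A$, and suppose $X\notin\UU$.
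Then for each $(e,n,F)$ a failure of (a) or (b) can be found with the help of $B$.
Hence there is a $g\leqT B$ such that for all $n\geq1$, $e\leq n$ and $F\In\{1,\dots,n\}$ the sequence $p=\langle e,X,F\rangle$ satisfies:
\begin{equation}
\label{eq:time}
\begin{array}{l}
\mbox{if $M(p[m])=i$ for $m=n$ and for all $m$ with $n<m\leq g(n)$,}\\
\mbox{then $\varphi_i(n)$ halts within $g(n)$ steps.}
\end{array}
\end{equation}
Let $(n_k)$ be the sequence from Lemma~\ref{lem:gaps} for $g$.

We define a computable set $Z\In\{n_k:k\in\IN\}$ by cancellation.
At step $k$ we look for the least uncancelled $i\leq k$ such that $\varphi_i(n_k)$ halts within $n_{k+1}$ steps.
If there is one, we cancel it, and we put $n_k$ into $Z$ if and only if $\varphi_i(n_k)\leq1$. If there is none, then $n_k\notin Z$.

By Lemma~\ref{lem:recursion} there is an $e$ with $r:=\langle e,X,Z\rangle\in S_A$.
So $M$ converges on $r$ to some $i$ with $\varphi_i=r$. This $i$ is never cancelled, since $r(n_k)\geq2$ if and only if $n_k\in Z$.

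Consider any $k\geq i$ such that $g(n_k)<n_{k+1}$, $e\leq n_k$ and $M(r[m])=i$ for all $m\geq n_k$. There are infinitely many such $k$.
With $F:=Z\cap\{1,\dots,n_k\}$, the sequence $\langle e,X,F\rangle$ agrees with $r$ below $n_{k+1}$.
By \eqref{eq:time}, $\varphi_i(n_k)$ halts within $g(n_k)<n_{k+1}$ steps. So step $k$ cancels a number below $i$.
This can happen only finitely often, which is a contradiction.
\qed
\end{proof}

We can now prove the main theorem. In fact, a single class decides whether $B$ is as strong as $A$.

\begin{theorem}[The degrees of inferability]
\label{thm:degrees}
For all $A,B$ the following are equivalent:
\begin{enumerate}
\item $\EX[A]\In\EX[B]$.
\item $S_A\in\EX[B]$.
\item $B$ is high or $A\fa B$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement implies the second since $S_A\in\EX[A]$.
The second implies the third by Proposition~\ref{prop:learner} and Theorem~\ref{thm:separation}.
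If $B$ is high, then $\REC\in\EX[B]$ by the easy direction of Theorem~\ref{thm:AB}, and if $A\fa B$, then Proposition~\ref{prop:simulation} applies.
\qed
\end{proof}

Let us see how the classical results follow.
For c.e.\ $A$, Proposition~\ref{prop:basic} shows that $A\fa B$ means $A\leqT B$, which gives Theorem~\ref{thm:KS}.
The same proposition rules out $B'\fa B$, so the choice $A=B'$ gives the hard direction of Theorem~\ref{thm:AB}.
Theorem~\ref{thm:SS} is the case $B=\emptyset$, by the next proposition. Related properties of computable approximations of $1$--generic sets go back to Haught~\cite{Hau86}.

\begin{proposition}[The least degree]
$A\fa\emptyset$ if and only if $A\leqT G$ for some $1$--generic $G\leqT\emptyset'$.
\end{proposition}
\begin{proof}
For such a $G$, Proposition~\ref{prop:equivalents} with the full binary tree gives $G\fa\emptyset$. Hence $A\fa\emptyset$ by Proposition~\ref{prop:basic}.

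Conversely, let $(\alpha_s)$ be a computable faithful approximation of $A$, and let $(\beta_n)$ be a computable list of the prefixes of the $\alpha_s$ in which each occurs infinitely often.
We assign a label $\lambda(\gamma)$ to each string $\gamma$.
We start with the empty label and read $\gamma$ in blocks $0^n1$, ignoring trailing zeros. At a block $0^n1$ we replace the current label by $\beta_n$, provided that $\beta_n$ extends it.
The map $\lambda$ is computable and monotone.
Call $\gamma$ {\em correct} if $\lambda(\gamma)\prefix A$. Every correct string has correct extensions with arbitrarily long labels.

We build correct strings $\gamma_0\prefix\gamma_1\prefix\dots$, starting with the empty one.
If $\gamma_e$ has a correct extension in $W_e$, we first pass to such an extension. In either case we then extend to a correct $\gamma_{e+1}$ with $|\lambda(\gamma_{e+1})|>e$.
The limit $G$ satisfies $A\leqT G\leqT A'\leqT\emptyset'$.
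If $\gamma_e$ has no correct extension in $W_e$, then the c.e.\ set $\{\lambda(\gamma):\gamma_e\prefix\gamma\in W_e\}$ misses $A$. It consists of prefixes of the $\alpha_s$, so it is finite by \eqref{eq:prefix}.
Hence $\gamma_k$ has no extension in $W_e$ for large $k$. Thus $G$ is $1$--generic.
\qed
\end{proof}

We return to the Weihrauch lattice. We say that {\em $B$ can replace $A$ at $f$} if $\G|_S\leqW^Af$ implies $\G|_S\leqW^Bf$ for all $S\In\REC$.

\begin{theorem}[Oracles in the Kirby-Paris hierarchy]
For all $A,B$:
\begin{enumerate}
\item For $f\in\{\id,\KN\}$, $B$ can replace $A$ at $f$ if and only if $A\leqT B$.
\item For $f\in\{\CN,\KN'\}$, $B$ can replace $A$ at $f$ if and only if $B$ is high or $A\fa B$.
\item If $\CN'\leqW f$, then $B$ can always replace $A$ at $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item~2 follows from Theorem~\ref{thm:degrees} and Proposition~\ref{prop:choice}, and item~3 from Fact~\ref{fact:choice}. In item~1 only necessity needs a proof. Let $D:=A\oplus(\IN\setminus A)$ and
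\[S:=\{n0^\omega:n\in D\}\cup\{n0^t10^\omega:n\notin D,\ t\in\IN\}.\]
Then $\G|_S$ is $A$--computable, so in both cases we obtain $\G|_S\leqW^B\KN$, say via $K,H$.
Given $p$, we compute the bound in $K(p)$ and wait until each candidate $c$ has been excluded or has produced a value $H(p,c)$.
For $p\in S$ this procedure halts with a finite list that contains a G\"odel number of $p$.
It cannot halt on $n0^\omega$ with $n\notin D$, as the same finite list would then serve for $n0^t10^\omega$ for all large $t$.
So $D$ is c.e.\ in $B$, and hence $A\leqT B$.
\qed
\end{proof}

\section{Languages and behaviourally correct learning}
\label{sec:other}

A {\em text} for $L\In\IN$ is an infinite sequence over $L\cup\{\#\}$ in which every element of $L$ occurs. An {\em $L$--sequence} is a finite sequence over $L\cup\{\#\}$.
A learner $M$ {\em learns $L$} if on every text for $L$ it converges to some $e$ with $W_e=L$.
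Let $\TXT[A]$ be the collection of classes of languages that a total $A$--computable learner can learn.
An $L$--sequence $\sigma$ is {\em stabilizing} for $M$ on $L$ if $M(\sigma\tau)=M(\sigma)$ for all $L$--sequences $\tau$.

\begin{fact}[Blum and Blum~\cite{BB75}]
\label{fact:locking}
If $M$ learns $L$, then there is a stabilizing sequence for $M$ on $L$, and every such sequence $\sigma$ satisfies $W_{M(\sigma)}=L$.
\end{fact}

Jain and Sharma~\cite{JS93} showed that there is no maximal degree for language learning. The order of these degrees is exactly $\fa$.

\begin{theorem}[Language learning]
\label{thm:text}
For all $A,B$ we have $\TXT[A]\In\TXT[B]$ if and only if $A\fa B$.
\end{theorem}
\begin{proof}
Let $(\alpha_s)$ be a $B$--computable faithful approximation of $A$ and let $M=\Phi^A$ learn $L$.
Call a pair $(\sigma,k)$ {\em good} if $\sigma$ is an $L$--sequence and there are no $s\geq k$ and no $L$--sequence $\tau$ with $\Phi^{\alpha_s}(\sigma\tau){\downarrow}\neq\Phi^{\alpha_s}(\sigma){\downarrow}$.
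If $(\sigma,k)$ is good, then $\sigma$ is stabilizing, since $\alpha_s\to A$.
If $\sigma$ is stabilizing, then the set of $\alpha$ with $\Phi^\alpha(\sigma\tau){\downarrow}\neq\Phi^\alpha(\sigma){\downarrow}$ for some $L$--sequence $\tau$ is c.e.\ and misses $A$. Hence $(\sigma,k)$ is good for some $k$.

Fix an effective enumeration of all pairs. At time $t$ the new learner takes the first pair that looks good when $L$ is replaced by the data seen so far, and $s$, $|\tau|$ and all running times are bounded by $t$.
It outputs $\Phi^{\alpha_t}(\sigma)$ if this halts within $t$ steps, and $0$ otherwise.
The chosen pair converges to the first good pair, and the output converges to an index of $L$ by Fact~\ref{fact:locking}.

For the converse, given $e\in\IN$, a set $X$ of strings and $Z\In\IN$, we put
\[L(e,X,Z):=\{3e\}\cup\{3n+1:n\in X\}\cup\{3n+2:n\in Z\}.\]
Let $\mathcal L$ consist of all $L(e,X,\IN)$ that equal $W_e$ and for which $X$ misses $A$, together with all finite $L(e,X,Z)$ for which $X$ meets $A$.
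As for $S_A$, we have $\mathcal L\in\TXT[A]$. Let $M\leqT B$ learn $\mathcal L$.

Let $\sigma_0,\sigma_1,\dots$ be an effective list of the finite sequences whose set of numbers has the form $L(e,X,Z)$. For $\sigma_j$ with these parameters let
\[O_j:=\{\alpha:M(\sigma_j\tau)\neq M(\sigma_j)\mbox{ for some $L(e,X\cup\{\alpha\},\IN)$--sequence }\tau\}.\]
The sets $O_j$ are uniformly c.e.\ in $B$. Each of them contains every $\alpha\prefix A$.
Otherwise $\sigma_j$ would be stabilizing on $L(e,X\cup\{\alpha\},Z')\in\mathcal L$ for all finite $Z'\supseteq Z$, contrary to Fact~\ref{fact:locking}.
So $B$ can compute strings $\alpha_s\in O_0\cap\dots\cap O_s$ of length $s$.

Let $W$ be c.e.\ and miss $A$. By the recursion theorem $L(e,W,\IN)\in\mathcal L$ for some $e$.
There is a stabilizing sequence for $M$ on this language, and after appending $3e$ it is one of the $\sigma_j$.
Then $O_j\cap W=\emptyset$, and so $\alpha_s\notin W$ for all $s\geq j$.
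\qed
\end{proof}

In particular, $\fa$ is transitive, and the two theories of learning order the oracles in the same way, apart from the high ones.

\begin{corollary}[Functions and languages]
$\EX[A]\In\EX[B]$ if and only if $B$ is high or $\TXT[A]\In\TXT[B]$.
\end{corollary}

Finally, $M$ learns $p$ {\em behaviourally correctly} if $\varphi_{M(p[n])}=p$ for almost all $n$. This defines $\BC[A]\supseteq\EX[A]$.
There is a low $B$ with $\REC\in\BC[B]$~\cite{FGJ94}, so the main theorem does not carry over literally.
However, exceptions can only occur for oracles that learn $\SD\cup\FS$.

\begin{theorem}[Behaviourally correct learning]
\label{thm:BC}
For all $A,B$:
\begin{enumerate}
\item $\EX[A]\In\EX[B]$ implies $\BC[A]\In\BC[B]$.
\item If $\SD\cup\FS\notin\BC[B]$, then $\BC[A]\In\BC[B]$ if and only if $A\fa B$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. This is clear for high $B$. Otherwise $B$ computes a faithful approximation $(\alpha_s)$ of $A$.
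Suppose that $\Phi^A(p[m])$ is a G\"odel number of $p$ for all $m\geq n_0$.
Call $n$ refuted if $\Phi^{\alpha_s}(p[m])$ is defined and contradicts $p$ for some $s,m\geq n$.
The set of $\alpha$ such that $\Phi^\alpha(p[m])$ contradicts $p$ for some $m\geq n_0$ is c.e.\ and misses $A$, so some $n$ is unrefuted.

On input $p[t]$ we take the least $n$ for which no refutation is found from these data in $t$ steps. We output the amalgam of those $\Phi^{\alpha_t}(p[m])$ with $n\leq m\leq t$ that are computed within $t$ steps.
For large $t$ the number $n$ is the least unrefuted one. Then none of the amalgamated programs contradicts $p$, and $\Phi^A(p[\max(n,n_0)])$ is among them.

2. If $A\fa B$, then item~1 and Proposition~\ref{prop:simulation} apply.
Conversely, let $M\leqT B$ learn $S_A$ behaviourally correctly. The hypothesis implies that $B$ is not high, so by Theorem~\ref{thm:separation} it suffices to find a $\Sigma^0_2[B]$--separator.

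For $\sigma=q[m]$, $e\in\IN$ and finite $X$, we collect the positions at which $M$ predicts that $q$ vanishes:
\[V(e,X,\sigma):=\{y>m:\varphi_{M(\langle e,X,q\rangle[m])}(y){\downarrow}\leq1\}.\]
Let $r=r(\sigma)$ be the last position at which $\sigma$ is nonzero, or $0$ if there is none. Put
\[V(\sigma):=\bigcap_{n\leq r}\ \bigcup_{|\alpha|=n}\ \bigcap\{V(e,X,\sigma):e\leq r,\ \alpha\in X\In\{1,\dots,r\}\},\]
where an empty intersection is $\IN$. This set is c.e., and $B$ computes an index for it from $\sigma$.
Let $N(\sigma)$ be a program that returns $q(y)$ for $y\leq m$, and for $y>m$ returns the first answer of the following two processes.
The first answers $0$ if $y\in V(\sigma)$. The second answers $\varphi_{q(0)}(y)$, once it has verified that $\varphi_{q(0)}$ extends $\sigma$.

The $B$--computable learner $N$ succeeds on every $q\in\FS$.
Indeed, $r(q[m])$ is eventually constant. For the choices $\alpha=A|_n$, the finitely many sequences $\langle e,X,q\rangle$ involved all belong to $S_A$.
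So for large $m$ the first process answers, correctly, on all $y>m$. For large $m$ the second process answers only if $\varphi_{q(0)}=q$.

By hypothesis, $N$ therefore fails on some $q\in\SD\setminus\FS$, which we now fix.
For this $q$ the second process always gives the right answer. So for infinitely many $m$ there is a $y_m>m$ in $V(q[m])$ with $q(y_m)\neq0$.
Fix $n$. Since $r(q[m])\to\infty$, by the pigeonhole principle a single $\alpha$ of length $n$ witnesses $y_m\in V(q[m])$ for infinitely many $m$.
Consequently, for every $e$ and every finite $X\ni\alpha$, infinitely many hypotheses of $M$ on $\langle e,X,q\rangle$ contradict this sequence.
By Lemma~\ref{lem:recursion} the set $\{\alpha\}$ cannot miss $A$, and thus $\alpha=A|_n$.

As $n$ was arbitrary, the $\Sigma^0_2[B]$--class
\[\{X:(\exists e,k)(\forall m\geq k)\ M(\langle e,X,q\rangle[m])\mbox{ does not contradict }\langle e,X,q\rangle\}\]
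contains no finite set that meets $A$. By Lemma~\ref{lem:recursion} it contains every computable set that misses $A$.
\qed
\end{proof}

The hypothesis in item~2 holds whenever $B$ is not high and computes no DNC function.
To see this, suppose that $M\leqT B$ learns $\SD\cup\FS$ behaviourally correctly. For $e,k\in\IN$ consider the class of $z\in2^\IN$ such that no $M((ez)[m])$ with $m\geq k$ contradicts the concatenation $ez$.
These classes are uniformly $\Pi^0_1[B]$. They are nowhere dense since $M$ learns $\FS$, and they cover the computable $z$ by the recursion theorem.
By results of Rupprecht and of Kjos-Hanssen, Merkle and Stephan (see~\cite{BBNN}), such a cover exists only if $B$ is high or computes a DNC function.

\section{Conclusions}

For learning programs in the limit, an oracle $B$ can match an oracle $A$ for exactly two reasons. Either $B$ is high and learns everything, or $B$ computes a faithful approximation of $A$.
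For languages only the second reason remains.
In the Kirby-Paris hierarchy this order appears at the levels $\CN$ and $\KN'$, with Turing reducibility below and the trivial order above.

For behaviourally correct learning our classification is incomplete, as Theorem~\ref{thm:BC} leaves the following case.

\begin{problem}
Let $B$ be non-high with $\SD\cup\FS\in\BC[B]$. For which $A$ does $\BC[A]\In\BC[B]$ hold? In particular, must $\REC\in\BC[B]$ hold?
\end{problem}

\end{document}
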